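\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\F_q}
\newcommand{\Fb}{\overline{\F}_q}
\newcommand{\bP}{\mathbb P}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Sharp bounds and counterexamples for exceptional covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\lra Y$ be a degree-$n$ cover of curves over $\Fq$, where $X$ has genus $g$. If $f$ is injective on rational points and $\sqrt q>2n^2+4ng$, then $f$ is known to be exceptional. We show that in every characteristic this bound is optimal up to a constant factor. For instance, there are non-exceptional injective covers with $g=n$ and $q=n^4$. Our examples have solvable monodromy. By contrast, we prove that a surjective cover with solvable monodromy is exceptional as soon as $\sqrt q\ge 4g+2n+2$. Finally, we disprove the conjecture of Guralnick, Tucker and Zieve on covers of higher-dimensional varieties: even for double covers of surfaces, no bound in terms of Betti numbers makes injectivity imply surjectivity, or conversely.
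\end{abstract}

\maketitle

\section{Introduction}

By a \emph{cover} we mean a finite, generically \'etale $\Fq$-morphism $f\colon X\lra Y$ of normal, geometrically irreducible varieties over $\Fq$. A cover is \emph{exceptional} when every geometric component of $X\times_Y X$ other than the diagonal is moved by Frobenius. Lenstra proved that an exceptional cover induces a bijection $X(\Fq)\to Y(\Fq)$; see \cite[Thm.~1]{GTZ}.

Over large fields there is a converse, which for polynomials goes back to Davenport and Lewis \cite{DL}. Its general form for curves is due to Guralnick, Tucker and Zieve \cite[Thm.~2]{GTZ}. If $f$ has degree $n$ and $X$ has genus $g$, they show that injectivity on rational points forces exceptionality when
\begin{equation}\label{bound}
\sqrt q>2n^2+4ng,
\end{equation}
and that surjectivity does so when $\sqrt q>n!(3g+3n)$. They ask whether the disparity between these bounds is genuine. They also conjecture that an analogous statement holds in all dimensions, with Betti numbers in place of the genus.

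The bound \eqref{bound} comes from Weil's estimate on $X\times_Y X$. It can be sharp only if a component of this curve, of genus about $n(n+g)$, has almost no points over a field whose size is the square of that genus. Our first result says that this happens.

\begin{thmintro}\label{sharp}
Let $n>2$ be a power of a prime $p$, and let $m\ge2$ be an integer, assumed even if $p$ is odd. Put $q=n^{2m}$. There is a degree-$n$ cover of curves $f\colon X\lra Y$ over $\Fq$, with solvable monodromy group, which is injective but not surjective on rational points (and hence not exceptional). The genus $g$ of $X$ satisfies the following.
\begin{enumerate}
\item If $p=2$ then $n^{m-1}\le g<n^{m-1}+\frac12n^{m-2}$, so that $\sqrt q>(n-\frac12)g$. If moreover $m=2$, then $g=n$ and $Y\cong\bP^1$.
\item If $p$ is odd then $g<(e+1)n^{m-1}$, where $e$ is the largest power of $2$ dividing $n-1$.
\end{enumerate}
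\end{thmintro}

For $p=2$, these covers have $\sqrt q\ge\frac16(2n^2+4ng)$. For odd $p$ the same holds with $6$ replaced by $4e+6$, and $e$ depends only on $p$ when $n$ is an odd power of $p$. So \eqref{bound} has the right order of magnitude in every characteristic. Taking $m=2$ shows that the condition $q\gg(n+g)^4$ cannot be replaced by one with a smaller exponent. Letting $m$ grow shows that, for $n=4,8,16,\dots$, any valid condition of the shape $\sqrt q>a(n)g+b(n)$ has $a(n)\ge n-\frac12$.

The monodromy groups in Theorem~\ref{sharp} are subgroups of $\mathrm{AGL}_1(\F_n)$. For such groups surjectivity behaves quite differently.

\begin{thmintro}\label{surj}
Let $f\colon X\lra Y$ be a degree-$n$ cover of curves over $\Fq$ with solvable monodromy group, and let $g$ be the genus of $X$. If $f$ is surjective on rational points and $\sqrt q\ge 4g+2n+2$, then $f$ is exceptional.
\end{thmintro}

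Thus, for solvable covers, the thresholds for injectivity and surjectivity really do have different orders of magnitude. The larger one belongs to injectivity, which is the reverse of what the bounds in \cite{GTZ} suggest.

We turn to higher dimensions. Conjecture 5.5 of \cite{GTZ} concerns covers of smooth projective varieties. It asserts that injectivity and surjectivity on rational points each imply exceptionality, once $q$ exceeds a constant depending only on the degree, the dimension, and the $\ell$-adic Betti numbers of $X$. This is false, and so is the weaker assertion that injectivity and surjectivity imply one another.

\begin{thmintro}\label{higher}\leavevmode
\begin{enumerate}
\item For every odd $q$ there are double covers $X_+\to Y$ and $X_-\to Y$ of smooth projective surfaces over $\Fq$, where $X_\pm$ have Betti numbers $1,0,14,0,1$, such that on rational points the first is surjective but not injective, and the second is injective but not surjective.
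\item For every prime $p\ne2,5$ there are arbitrarily large powers $q$ of $p$ for which some smooth projective threefold over $\Fq$, with Betti numbers $1,2,3,4,3,2,1$, has an \'etale endomorphism of degree $5$ that is bijective on rational points but not exceptional.
\end{enumerate}
\end{thmintro}

Products with projective spaces give counterexamples in all larger dimensions. By (2), the conjecture cannot be rescued by restricting the ramification. Example~\ref{ruled} shows that it also fails in characteristic $2$.

Most earlier work on \eqref{bound} concerns permutation polynomials. There the condition $q\ge n^4$ suffices, and for general $q$ it has been refined in its lower-order terms; see \cite{vzG,CG}. Over prime fields, Fan \cite{Fan} has obtained a cubic bound. Our curves have positive genus, and we do not determine the right exponent for polynomials. The injective, non-surjective covers in \cite[Ex.~5.1]{GTZ} have genus about $nq/2$, whereas ours have genus of order $\sqrt q/n$.

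In higher dimensions, Achter \cite{Ach} gave positive results for tame covers. In these, either the constant depends on equations for $X$, or $X$ is a surface of a special kind, such as a surface of general type which lifts modulo $p^2$. He also constructed covers which are injective or surjective but not bijective, without controlling their Betti numbers.

The proof of Theorem~\ref{sharp} occupies Section~\ref{inj}. It builds on two known ideas. Frobenius groups are extremal for the proportion of fixed-point-free elements, and so for the number of points omitted by a cover \cite{CC,GW}. Also, rational points on the Artin--Schreier curves studied in \cite{GV} are counted by quadratic forms. We choose a quadratic form which is anisotropic of rank two, and obtain a cover which is injective outside a small set of fibers. We then remove those fibers by a quadratic base change.

In Section~\ref{sur} we prove Theorem~\ref{surj}, by replacing $X\times_YX$ with a quotient of much smaller genus. Section~\ref{dim} contains the proof of Theorem~\ref{higher}. Its first part rests on the fact that a nontrivial rank-one local system on an elliptic curve has no cohomology. Section~\ref{examples} gives two explicit examples and some open questions.

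Curves are smooth, projective and geometrically irreducible unless we say otherwise, and an affine equation stands for its smooth projective model. We write $g_C$ for the genus of a curve or function field $C$. The \emph{monodromy group} of $f$ is the Galois group of the Galois closure of $\Fq(X)/\Fq(Y)$. Cohomology is geometric \'etale cohomology with coefficients in $\Ql$, where $\ell\ne p$.

\section{Injectivity}\label{inj}

Throughout this section $n,p,m,q$ are as in Theorem~\ref{sharp}. Put $R=n^m=\sqrt q$ and $d=n^{m-2}$. Write $n-1=eh$, where $h$ is odd and $e$ is a power of $2$; thus $e=1$ if $p=2$. Let $\Tr$ be the trace from $\Fq$ to $\F_n$.

We first need a quadratic form on $\Fq$ which has few zeros and is given by a polynomial of small degree.

\begin{lem}\label{form}
There are polynomials
$$
\varphi(s)=\sum_{j=0}^{m-1}c_js^{n^j+1},\qquad M(s)=\sum_{i=0}^{m-2}\kappa_is^{n^i}
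$$
over $\Fq$, with $c_{m-1}$, $\kappa_0$ and $\kappa_{m-2}$ nonzero, such that every $s_0\in\Fq$ with $\Tr\varphi(s_0)=0$ satisfies $M(s_0)^R=-M(s_0)$.
\end{lem}

\begin{proof}
Choose $\theta\in\F_{n^2}\setminus\F_n$. Then
$$\Psi(a,a')=(\theta a-a')(\theta^na-a')$$
is a quadratic form over $\F_n$ with no nontrivial zero in $\F_n^2$. Let $B(u,u')=\Psi(u+u')-\Psi(u)-\Psi(u')$ be its polar form. If $m$ is even, put $\beta=\theta$. If $m$ is odd, so that $p=2$, let $\beta$ be any element of $\F_R\setminus\F_n$. In both cases $\beta^R=\beta\ne\beta^n$, and hence $\beta^{n^{m-1}}\ne\beta$.

Put $u_i=(1,\beta^{n^i})$. Then $u_m=u_0$, so
$$B(u_0,u_m)=2\Psi(u_0)=0.$$
On the other hand $B(u_0,u_{m-1})\ne0$. Indeed, it equals $-(\theta-\theta^n)^2$ if $m$ is even, and $(\theta+\theta^n)(\beta+\beta^{n^{m-1}})$ if $m$ is odd. Define $c_0=\Psi(u_0)$ and $c_j=B(u_0,u_j)$ for $1\le j<m$.

For $s_0\in\Fq$ we have $(\Tr s_0,\Tr\beta s_0)=\sum_{i\bmod 2m}s_0^{n^i}u_i$. Apply $\Psi$ and expand. Since $B(u_i,u_{i+j})=B(u_0,u_j)^{n^i}$, the pairs of indices at distance $m$ contribute nothing, and we get
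$$
\Psi(\Tr s_0,\Tr\beta s_0)=\Tr\varphi(s_0).
$$
So $\Tr\varphi(s_0)=0$ forces $\Tr s_0=\Tr\beta s_0=0$.

Now put $\kappa_i=\beta^{n^i}-\beta^{n^{m-1}}$. Then $\kappa_0$ and $\kappa_{m-2}$ are nonzero, and $\kappa_{m-1}=0$. As $\kappa_i^R=\kappa_i=\kappa_{i+m}$, we have
$$
M(s_0)+M(s_0)^R=\sum_{i=0}^{2m-1}\kappa_is_0^{n^i}=\Tr\beta s_0-\beta^{n^{m-1}}\Tr s_0 ,
$$
which proves the lemma.
\end{proof}

Put $t=s^h$. Both $\varphi(s)/s^2$ and $M(s)/s$ are polynomials in $s^{n-1}=t^e$. We may therefore define $b,\mu,v\in\Fq[t]$ by
$$
\varphi(s)=s^2b(t),\qquad M(s)=s\mu(t),\qquad v(t)=M(s)^h=t\mu(t)^h .
$$
Note that $\deg v=d$ and $v(0)=0$. Since $h$ is odd, Lemma~\ref{form} gives
\begin{equation}\label{bad}
s_0\in\Fq,\quad \Tr\varphi(s_0)=0\quad\Longrightarrow\quad v(s_0^h)^R=-v(s_0^h).
\end{equation}

Next we define the target of our cover. If $p=2$, choose $c\in\Fq$ of trace $1$ over $\F_2$. If $p$ is odd, choose a nonsquare $c\in\Fq$. Let $Y$ be given by
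$$
w^2+w=v(t)+c\quad(p=2),\qquad\qquad w^2=c\,(v(t)^2-1)\quad(p\text{ odd}).
$$

\begin{lem}\label{Y}
The curve $Y$ is geometrically irreducible. Its genus is less than $d/2$ if $p=2$, and at most $d-1$ if $p$ is odd. If $t_0\in\Fq$ satisfies $v(t_0)^R=-v(t_0)$, then no point of $Y(\Fq)$ lies over $t=t_0$.
\end{lem}

\begin{proof}
Suppose $p$ is odd. The polynomial $v^2-1$ has degree $2d$. It is not a square in $\Fb[t]$, because $(v-z)(v+z)=1$ would force $v$ to be constant. This proves the first two assertions. If $v(t_0)^R=-v(t_0)$, then $v(t_0)\ne\pm1$ and $v(t_0)^2\in\F_R$. So $v(t_0)^2-1$ lies in $\F_R^*$ and is a square in $\Fq$, which proves the third.

Suppose $p=2$, so that $h=n-1\ge3$. Differentiating $v(s^{n-1})=M(s)^{n-1}$ gives $v'=\kappa_0\mu^{n-2}$. Hence the largest odd exponent occurring in $v$ is
$$
j=1+\frac{n-2}{n-1}(d-1),
$$
and $d/2<j\le d$. Over $\Fb$ we may replace a term $a^2t^{2i}$ of $v$ by $at^i$ without changing the function field. Doing so repeatedly gives a polynomial of degree exactly $j$, since all the new terms have degree at most $d/2$. Thus $Y$ is geometrically irreducible of genus $(j-1)/2$; see \cite[Prop.~3.7.8]{St}. Finally, if $v(t_0)\in\F_R$, then $v(t_0)$ has trace $0$ from $\Fq$ to $\F_2$. So $w^2+w=v(t_0)+c$ has no solution in $\Fq$.
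\end{proof}

To define the source, let $L=\Fq(s,\xi)$, where
$$\xi^n-\xi=\varphi(s).$$
The degree $n^{m-1}+1$ of $\varphi$ is prime to $p$. So $L/\Fq(s)$ has degree $n$ and is totally ramified over $s=\infty$ \cite[Prop.~3.7.10]{St}. The maps
$$
(s,\xi)\mapsto(\lambda s,\lambda^2\xi+a)\qquad(\lambda^h=1,\ a\in\F_n)
$$
are $nh$ automorphisms of $L$ over $\Fq(t)$. Hence $L/\Fq(t)$ is Galois, and it is totally ramified over $t=\infty$. Its group is $G=V\rtimes H$, where $V=\F_n$ and $H$ is cyclic of order $h$. Since $h$ is odd, no nontrivial element of $H$ centralizes a nontrivial element of $V$. The fixed field of $H$ is $\Fq(t,x)$, where $x=\xi/s^2$ satisfies
\begin{equation}\label{X}
t^{2e}x^n-x=b(t).
\end{equation}

The group $G$ has no subgroup of index $2$. For odd $p$ this is because $\#G$ is odd, and for $p=2$ it is because $V$ is the commutator subgroup. So $L$ and $\Fq(Y)$ are linearly disjoint over $\Fq(t)$, even after extending constants to $\Fb$. Their compositum $\Omega$ therefore has constant field $\Fq$, and is Galois over $\Fq(Y)$ with group $G$.

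Let $X$ and $Y'$ be the curves with function fields
$$
\Fq(X)=\Omega^H=\Fq(Y)(x),\qquad \Fq(Y')=\Omega^V=\Fq(Y)(s).
$$
The natural map $f\colon X\lra Y$ has degree $n$, and its monodromy group is the solvable group $G$.

\begin{prop}\label{injective}
The cover $f$ is injective but not surjective on rational points.
\end{prop}

\begin{proof}
Let $P\in Y(\Fq)$ lie over $t=t_0$. By Lemma~\ref{Y} we have $t_0\ne0$.

Suppose $t_0=\infty$. Let $I\le G\times\mathbb Z/2$ be an inertia group of $\Omega/\Fq(t)$ over $t=\infty$. Since $I$ surjects onto $G$, the subgroup $I\cap G$ has index at most $2$ in $G$, and so equals $G$. Thus $f$ is totally ramified over $P$, and $P$ has just one preimage.

Now suppose $t_0\in\Fq^*$. Specializing \eqref{X} at $t_0$ gives a separable equation of degree $n$. So the rational points over $P$ correspond to the solutions in $\Fq$ of
\begin{equation}\label{fiber}
t_0^{2e}x^n-x=b(t_0).
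\end{equation}
If $t_0$ is not an $h$-th power in $\Fq$, then neither is $t_0^{-2e}$, because $\gcd(2e,h)=1$. In this case the additive map $x\mapsto t_0^{2e}x^n-x$ has trivial kernel on $\Fq$, and \eqref{fiber} has exactly one solution.

If $t_0=s_0^h$ with $s_0\in\Fq^*$, then a solution $x_0$ of \eqref{fiber} would give $\xi_0=s_0^2x_0$ with $\xi_0^n-\xi_0=\varphi(s_0)$. Then $\Tr\varphi(s_0)=0$. By \eqref{bad} and Lemma~\ref{Y}, this contradicts the existence of $P$. So in this case $P$ has no rational preimage. This proves injectivity.

It remains to show that the last case occurs. The curve $Y'$ is obtained by substituting $t=s^h$ in the equation for $Y$, so in every characteristic
\begin{equation}\label{gY}
g_{Y'}\le hd-1<n^{m-1}.
\end{equation}
Weil's bound gives $\#Y'(\Fq)>n^{2m}-2n^{2m-1}>2$. At most two of these points lie over $s=\infty$, and none lies over $s=0$. Any other one maps to a point of $Y(\Fq)$ of the required kind.
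\end{proof}

The next result completes the proof of Theorem~\ref{sharp}.

\begin{prop}\label{genus}
If $p=2$ then $g_X=n^{m-1}+g_Y$, where $g_Y<\frac12n^{m-2}$. If $p$ is odd then $g_X<(e+1)n^{m-1}$.
\end{prop}

\begin{proof}
We use a genus relation of the kind studied in \cite{KR}. The characters of $G$ satisfy
$$
\Ind_1^G1-\Ind_V^G1=h\,(\Ind_H^G1-1).
$$
Indeed, both sides equal $h(n-1)$ at the identity, $-h$ on $V\setminus\{1\}$, and $0$ elsewhere. Pairing this identity with $H^1$ of the curve of $\Omega$ gives
\begin{equation}\label{rel}
g_\Omega-g_{Y'}=h\,(g_X-g_Y).
\end{equation}

Let $p=2$. Then $\Omega/\Fq(s)$ is elementary abelian of degree $2n$, so $g_\Omega$ is the sum of the genera of its quadratic subextensions. One of these is $\Fq(Y')$. The others are the $2(n-1)$ fields given by
$$
y^2+y=\lambda\varphi(s)+\varepsilon\,(v(s^{n-1})+c)\qquad(\lambda\in\F_n^*,\ \varepsilon\in\F_2).
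$$
Since $(n-1)d<n^{m-1}+1$, each right side has the odd degree $n^{m-1}+1$. So each of these fields has genus $n^{m-1}/2$, and $g_\Omega-g_{Y'}=(n-1)n^{m-1}$. Now apply \eqref{rel} and Lemma~\ref{Y}.

Let $p$ be odd. The double cover $Y'$ of the $s$-line is unramified over $s=\infty$, since $v(s^h)^2-1$ has even degree. So $\varphi(s)$ has two geometric poles on $Y'$, each of order $n^{m-1}+1$. By \cite[Prop.~3.7.10]{St},
$$
2g_\Omega-2=n(2g_{Y'}-2)+2(n-1)(n^{m-1}+2).
$$
Equivalently, $g_\Omega-g_{Y'}=(n-1)(g_{Y'}+n^{m-1}+1)$. Combining this with \eqref{gY}, \eqref{rel} and Lemma~\ref{Y}, we get
$$
g_X\le(d-1)+e\,(hd+n^{m-1})=(e+1)n^{m-1}-1.\qedhere
$$
\end{proof}

\section{Surjectivity}\label{sur}

Let $f\colon X\lra Y$ be a cover of curves of degree $n\ge2$, and put $g=g_X$. Let $A$ be its monodromy group, let $G\trianglelefteq A$ be the geometric monodromy group, and let $\cS$ be the $A$-set of size $n$ corresponding to $X$.

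We use two standard facts. First, $f$ fails to be exceptional precisely when some non-diagonal $A$-orbit on $\cS\times\cS$ is a single $G$-orbit \cite[Lemma 4.1]{GTZ}. Second, if $Z\to Y$ corresponds to an $A$-set $\mathcal T$, then the part of its different lying over a geometric point $y$ has degree
\begin{equation}\label{hilb}
\sum_{i\ge0}\frac{\#\mathcal T-\#(G_i\backslash\mathcal T)}{[G_0:G_i]}.
\end{equation}
Here the $G_i$ are the ramification groups over $y$, in the lower numbering. This is Hilbert's formula, in the form used in \cite[Lemma 4.5]{GTZ}.

\begin{prop}\label{affine}
Suppose that $A$ has an abelian normal subgroup $V$ which acts regularly on $\cS$. If $f$ is surjective on rational points and $\sqrt q\ge4g+2n+2$, then $f$ is exceptional.
\end{prop}

\begin{proof}
The set $\cS$ is a torsor under $V$, and $A$ acts on $V$ by conjugation. The fixed points on $\cS$ of an element $a\in A$ form either the empty set or an orbit of the centralizer $C_V(a)$. This has two consequences.

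First, by the orbit-counting lemma, every subgroup of $A$ has at least as many orbits on $V$ as on $\cS$. Second, a nontrivial element of $A$ fixes at most $n/2$ points of $\cS$, so a nontrivial subgroup has at most $3n/4$ orbits on $\cS$. Let $\delta$ be the degree of the different of $f$. By Riemann--Hurwitz,
$$\delta=2g-2-n(2g_Y-2)\le2(g+n-1).$$
The second consequence and \eqref{hilb} show that $f$ has at most $4\delta/n$ geometric branch points.

Assume $f$ is not exceptional. Choose a non-diagonal $A$-orbit on $\cS\times\cS$ which is a single $G$-orbit. Its image under the difference map $\cS\times\cS\to V$ is an $A$-orbit $\mathcal T$ of nontrivial elements of $V$, and $\mathcal T$ is again a single $G$-orbit. So $\mathcal T$ corresponds to a cover $Z\to Y$ with $Z$ geometrically irreducible.

For any subgroup $J\le A$ we have
$$
\#\mathcal T-\#(J\backslash\mathcal T)\le n-\#(J\backslash V)\le n-\#(J\backslash\cS).
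$$
By \eqref{hilb}, the different of $Z\to Y$ has degree at most $\delta$. Therefore
$$
2g_Z-2\le\#\mathcal T\cdot(2g_Y-2)+\delta=2g-2+(n-\#\mathcal T)(2-2g_Y),
$$
which gives $g_Z\le g+n-1$.

For $y\in Y(\Fq)$, let $N_X(y)$ and $N_Z(y)$ count the rational points of $X$ and $Z$ over $y$. By hypothesis $N_X(y)\ge1$ for every $y$. If $y$ is not a branch point, and $a\in A$ is a Frobenius element at $y$, then $a$ has a fixed point on $\cS$. Hence
$$N_X(y)=\#C_V(a)\ge1+N_Z(y).$$
At most $4\delta\le8(g+n-1)$ points of $Z$ lie over branch points of $f$. Summing over $y$, we get
$$
\#X(\Fq)-\#Y(\Fq)\ge\#Z(\Fq)-8(g+n-1).
$$
Since $H^1(Y)$ embeds in $H^1(X)$, the left side is at most $2g\sqrt q$. Weil's bound for $Z$ now yields
$$
q+1\le(4g+2n-2)\sqrt q+8(g+n-1).
$$
But our hypothesis gives $q-(4g+2n-2)\sqrt q\ge4\sqrt q>8(g+n-1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surj}]
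We induct on $n$, the case $n=1$ being trivial. If there is no field strictly between $\Fq(Y)$ and $\Fq(X)$, then $A$ is a solvable primitive group. A minimal normal subgroup of such a group is abelian and regular, so Proposition~\ref{affine} applies.

Otherwise $f$ factors as $X\to X_1\to Y$. Both maps have degree less than $n$ and solvable monodromy, and $g_{X_1}\le g$. The map $X_1\to Y$ is surjective on rational points, hence exceptional by induction, hence bijective by Lenstra's theorem. It follows that $X\to X_1$ is surjective on rational points, so it too is exceptional.

Now let $C$ be a geometric component of $X\times_YX$ defined over $\Fq$. Its image in $X_1\times_YX_1$ is a geometric component defined over $\Fq$, and so is the diagonal. Thus $C$ is a component of $X\times_{X_1}X$, and hence $C$ is the diagonal.
\end{proof}

\section{Higher dimensions}\label{dim}

We begin with part (1) of Theorem~\ref{higher}. Let $q$ be odd, fix a nonsquare $\nu\in\Fq$, and put
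$$b(t)=\frac{t^4-\nu}{1-\nu}.$$
Let $\pi\colon Y\lra\bP^1$ be the minimal elliptic surface with Weierstrass equation
$$
y^2=x\,(x^2-2x+b(t)).
$$
The discriminant is a nonzero constant times $b^2(b-1)$, and both $b$ and $b-1$ are squarefree. In the coordinates $1/t$, $x/t^2$, $y/t^3$ one sees that the fiber over $t=\infty$ is smooth. So there are eight singular geometric fibers.

Over each root of $t^4=1$ the fiber is the nodal cubic $y^2=x(x-1)^2$, and the Weierstrass surface is smooth along it. Over each root of $t^4=\nu$ the Weierstrass surface has an ordinary double point at $x=y=0$. We obtain $Y$ by blowing up these four points, and we call the exceptional curves $\Theta_1,\dots,\Theta_4$. The surface $Y$ is a rational elliptic surface, so its Betti numbers are $1,0,10,0,1$; see \cite{SS}.

Let $O$ be the zero section, $T$ the section $x=y=0$, and $Y_\infty$ the fiber at infinity. The function $x$ vanishes to order one along each $\Theta_i$, and
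\begin{equation}\label{div}
\operatorname{div}(x)=2T-2O-2Y_\infty+\textstyle\sum_i\Theta_i .
\end{equation}

Let $r_0(t)$ be the product of $t-a$ over all $a\in\Fq$ with $a^4\ne1$. It has odd degree and is coprime to $t^4-1$. By Dirichlet's theorem for $\Fq[t]$ \cite[Thm.~4.8]{Ro}, there is an irreducible polynomial $r_1$ of even degree greater than $4$ with $r_1\equiv r_0\pmod{t^4-1}$. Put $r=r_0r_1$. Then $r$ is squarefree of odd degree, and is coprime to $(t^4-1)(t^4-\nu)$. Moreover $r(a)$ is a nonzero square for each $a\in\Fq$ with $a^4=1$.

Let $X_+$ and $X_-$ be the normalizations of $Y$ in the fields obtained by adjoining $\sqrt{rx}$ and $\sqrt{\nu rx}$, respectively. By \eqref{div}, both double covers have the same branch divisor $D$. It consists of the $\Theta_i$, the fiber $Y_\infty$, and the fibers over the roots of $r$. This is a nonempty disjoint union of smooth curves, so $X_+$ and $X_-$ are smooth, projective and geometrically irreducible.

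\begin{lem}\label{points}
On rational points, $X_+\to Y$ is surjective but not injective, and $X_-\to Y$ is injective but not surjective.
\end{lem}

\begin{proof}
Let $P\in Y(\Fq)$ and $a=\pi(P)$. If $a=\infty$ or $a^4\ne1$, then $P$ lies on $D$. In this case $P$ has exactly one preimage on each cover, and that preimage is rational.

Suppose $a^4=1$; such points exist, since $O$ is a section. We claim that $x$ is a square in $\Fq(Y)$ times a function which is regular at $P$ with value $1$. If $P$ is the node of its fiber, then $x(P)=1$ and there is nothing to prove. Otherwise we use the function
$$
\frac{y^2}{x(x-1)^2}=1+\frac{b(t)-1}{(x-1)^2},
$$
which equals $1$ at every other point of the fiber. This proves the claim. Since $r(a)$ is a nonzero square, $P$ has two rational preimages on $X_+$ and none on $X_-$.
\end{proof}

\begin{lem}\label{betti}
The Betti numbers of $X_\pm$ are $1,0,14,0,1$.
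\end{lem}

\begin{proof}
We work over $\Fb$, where the two covers become isomorphic. Write $f_*\Ql=\Ql\oplus\cL$. The sheaf $\cL$ is lisse of rank one on $Y\setminus D$, and is zero on $D$. By proper base change, the stalk of $R\pi_*\cL$ at $a$ is $H^*(Y_a,\cL)$. On a fiber not contained in $D$, the sheaf $\cL$ is the one attached to $\sqrt x$. There are four cases.

If $Y_a\subset D$, then the stalk is zero.

If $Y_a$ is any other smooth fiber, then $x$ has divisor $2T-2O$ on $Y_a$, and $T-O$ is not principal. So $\cL$ is a nontrivial rank-one local system on an elliptic curve, and all its cohomology vanishes.

If $a^4=\nu$, then $Y_a\setminus D$ is the smooth locus of $y^2=x^2(x-2)$. With the parameter $z=y/x$ we have $x=z^2+2$, and $Y_a\setminus D$ is the projective line minus the two roots of $z^2+2$. On this curve $\cL$ is a nontrivial Kummer sheaf, so its compactly supported cohomology vanishes.

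If $a^4=1$, then $z=y/(x-1)$ is a coordinate on the normalization of $Y_a$, and $x=z^2$. The two points over the node are $z=1$ and $z=-1$. So $\cL$ is trivial on the normalization, but is glued by $-1$ at the node. Hence $H^0=H^1=0$ and $\dim H^2=1$.

Thus $R\pi_*\cL$ is supported at four points, where it is one-dimensional and lies in degree $2$. So $H^*(Y,\cL)$ is four-dimensional and concentrated in degree $2$. Adding this to the cohomology of $Y$ gives the result.
\end{proof}

These two lemmas prove part (1) of Theorem~\ref{higher}.

\begin{proof}[Proof of Theorem~\ref{higher}(2)]
Let $p\ne2,5$, and let $E$ be the elliptic curve $y^2=x^3-x$ over $\F_p$. Let $\Fq$ be any finite extension of $\F_p$ which contains $\sqrt{-1}$ and over which all of $E[20]$ is rational. Then $\mathbb Z[i]$ acts on $E$ over $\Fq$. The endomorphism $\alpha=2+i$ is \'etale of degree $5$. Its kernel $K$ consists of rational points, and $i$ acts on $K$ as multiplication by $-2$. Fix a point $\tau\in E(\Fq)$ of order $4$.

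Let $\nu\in\Fq$ be a nonsquare, and let $C$ be the hyperelliptic curve
$$u^2=\nu\,\bigl((t^q-t)^2+1\bigr),$$
with hyperelliptic involution $\iota$. The right side has even degree, and its leading coefficient and all its values on $\Fq$ equal $\nu$. So $C(\Fq)$ is empty.

On $W=C\times E\times E$, the automorphism
$$
\gamma(P,P_1,P_2)=(\iota P,\ iP_1,\ P_2+\tau)
$$
generates a group of order $4$ which acts freely. So $X=W/\langle\gamma\rangle$ is a smooth projective threefold. The map $1\times\alpha\times1$ commutes with $\gamma$, and induces an \'etale map $f\colon X\lra X$ of degree $5$.

We compute the Betti numbers of $X$. The automorphism $\gamma$ acts by $-1$ on $H^1(C)$. It acts with eigenvalues $\pm\sqrt{-1}$ on $H^1$ of the second factor. It acts trivially on $H^0$ and $H^2$ of these two factors, and on all the cohomology of the third. By the K\"unneth formula, the invariants in $H^*(W)$ have Poincar\'e polynomial $(1+z^2)^2(1+z)^2$. Its coefficients are $1,2,3,4,3,2,1$.

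The cover $f$ is not exceptional. Indeed, for a nonzero $\kappa\in K$, the image of
$$
W\lra X\times X,\qquad (P,P_1,P_2)\mapsto\bigl([P,P_1,P_2],\ [P,P_1+\kappa,P_2]\bigr)
$$
is a geometrically irreducible component of the fiber product of $f$ with itself. It is defined over $\Fq$, and it is not the diagonal.

Finally, let $F$ denote Frobenius. A point of $X(\Fq)$ is the class of some $\omega=(P,P_1,P_2)\in W(\Fb)$ with $F\omega=\gamma^j\omega$. Since $C(\Fq)$ is empty, $j$ is odd. As $\gamma$ generates a free action, the geometric preimages of $[\omega]$ are the five distinct points $[P,Q,P_2]$ with $\alpha Q=P_1$. Such a point is rational if and only if $FQ=i^jQ$.

Now $Q\mapsto i^{-j}FQ$ is an affine permutation of the $K$-torsor $\alpha^{-1}(P_1)$. Its linear part is multiplication by $\pm2$ on $K\cong\mathbb Z/5$, so it has exactly one fixed point. Hence $f$ is bijective on rational points.
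\end{proof}

\section{Examples and further directions}\label{examples}

In the simplest case of Theorem~\ref{sharp}, the cover can be written in one line.

\begin{eg}\label{explicit}
Let $n\ge4$ be a power of $2$, let $q=n^4$, and let $c\in\Fq$ have trace $1$ over $\F_2$. In Lemma~\ref{form}, take $m=2$ and choose $\theta$ with $\theta+\theta^n=1$. Then $\varphi(s)=s^{n+1}$ and $b(t)=v(t)=t$. So $X$ is the curve
$$
(w^2+w+c)^2\,x^n+x=w^2+w+c .
$$
It has genus $n$. The function $w$ has degree $n$, has a single pole, and takes distinct values at distinct points of $X(\Fq)$. Yet $w$ is not exceptional.

Here $L$ is the function field of the Hermitian curve $\xi^n+\xi=s^{n+1}$. Lemma~\ref{form} reduces to the identity $\Tr(s^{n+1})=(s+s^{n^2})^{n+1}$ on $\Fq$. This expresses the well-known fact that the Hermitian curve gains no points on passing from $\F_{n^2}$ to $\F_{n^4}$.\qed
\end{eg}

The next example shows that \cite[Conj.~5.5]{GTZ} fails in every characteristic, already for ruled surfaces.

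\begin{eg}\label{ruled}
Let $q$ be any power of $p$. Let $\sigma$ be a section of $\cO(q+1)$ on $\bP^1$ whose zeros are the points of $\bP^1(\Fq)$. Let $X$ and $Y$ be the ruled surfaces obtained by adding a section at infinity to the total spaces of $\cO(q+1)$ and $\cO(p(q+1))$. Both have Betti numbers $1,0,2,0,1$.

The map $z\mapsto z^p-\sigma^{p-1}z$ extends to a cover $X\to Y$ of degree $p$. It is Galois, with group generated by $z\mapsto z+\sigma$, so it is not exceptional. On the fiber over each rational point of $\bP^1$ it is the map $z\mapsto z^p$. Hence it is bijective on rational points.\qed
\end{eg}

In Example~\ref{ruled} and in Theorem~\ref{higher}(1), the number of geometric components of the branch locus grows with $q$. In Theorem~\ref{higher}(2) there is no branch locus, but $X$ has a cover $W$ of degree $4$ whose first Betti number grows with $q$. The Betti numbers of $X$ detect neither phenomenon.

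Two questions about curves remain open. The covers in Theorem~\ref{sharp} are not bijective, and by Theorem~\ref{surj} no solvable cover of large degree can be surjective and non-exceptional in the same range.

\begin{question}
Is there a sequence of surjective, non-exceptional covers of curves with $n\to\infty$ and $\sqrt q\gg n(n+g)$?
\end{question}

For $g=0$, injectivity and surjectivity are equivalent. Theorem~\ref{surj} then says that a degree-$n$ permutation rational function with solvable monodromy is exceptional whenever $q\ge4(n+1)^2$. Theorem~\ref{sharp} shows that the exponent $4$ cannot be lowered by any argument which uses only injectivity and the bound $g\le n$.

\begin{question}
Are there non-exceptional permutation rational functions over $\Fq$ of degree $O(q^{1/4})$, for arbitrarily large $q$?
\end{question}

\end{document}
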